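\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\sp#1{\langle #1\rangle}
\def\wt{\widetilde}
\begin{document}
\title{Tree modules and the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it tree representation\/} of a quiver is given by $0$--$1$ matrices whose nonzero entries are the edges of a tree. It can be read over any field, and it has been conjectured that its indecomposability does not depend on the field.

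We determine the quivers for which this is true. A connected quiver has the property if and only if its underlying graph is $A_n$, $D_n$, $E_6$, $E_7$ or $\wt A_n$. For each orientation of $E_8$ we give a tree representation which is exceptional in every characteristic except $2$, where it decomposes. For every other connected quiver, including the four subspace quiver, and every $m\ge 1$, we give one which decomposes precisely when the characteristic divides~$m$.
\end{abstract}

\section{Introduction}
\label{s1}

Let $Q$ be a quiver. A {\it tree representation\/} $T$ of $Q$ is a collection of $0$--$1$ matrices, one for each arrow, such that the basis vectors and the nonzero entries are the vertices and edges of a tree. It defines a representation $T_k$ over every field $k$. We call $T$ {\it field independent\/} if $T_k$ is indecomposable either for all $k$ or for no~$k$.

Ringel \cite{Rin2} proved that every exceptional representation over $k$ is isomorphic to some $T_k$. His construction chooses bases of $\Ext$ groups over $k$, so the tree it produces is tied to $k$. On the other hand, Crawley-Boevey \cite{CB} showed that exceptional representations have forms over $\Z$ which are exceptional over all fields. L\'en\'art, L\H{o}rinczi, Sz\'ant\'o and Sz\"oll\H{o}si \cite{LLS,LLSS1,LLSS2} found explicit trees for all exceptional representations of the canonically oriented quivers $\wt E_6$ and $\wt D_n$. They verified that their trees work over every field, and conjectured that every tree representation is field independent.

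We shall prove that, for connected $Q$, {\it all tree representations of $Q$ are field independent if and only if\/ $Q$ has type $A_n$, $D_n$, $E_6$, $E_7$ or $\wt A_n$}. This is Theorem \ref{main}. So the conjecture is false, and it fails even for exceptional representations of a Dynkin quiver.

After recalling standard facts in \S\ref{s2}, we give two ways of building tree representations in \S\ref{s3}. Section \ref{s4} proves the positive half of the theorem. Its main point is that $\dim\Hom(T_k,X_k)$ does not depend on $k$ when $X$ is {\it small}, that is, has dimension at most two at the branch vertex. In types $A_n$, $D_n$, $E_6$ and $E_7$, small representations are enough to detect a decomposition.

That argument stops working at dimension six, and \S\ref{s5} gives a counterexample in exactly this dimension, for $E_8$ in characteristic $2$. In \S\ref{s6} we treat $\wt D_4$. We join two trees by one edge, whose class in a one-dimensional $\Ext$ group is a prescribed integer $-m$. Section \ref{s7} carries this example to all the remaining quivers. Finally, \S\ref{s8} constructs trees which are indecomposable only in finitely many characteristics, and determines which sets of characteristics can occur.

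Our results concern {\it all\/} trees. They do not decide the question, left open by \cite{Rin2}, of whether each exceptional representation of an arbitrary quiver has {\it at least one\/} field independent tree.

\section{Background material}
\label{s2}

General references for \S\ref{s21} are Auslander, Reiten and Smal\o\ \cite{ARS} and Happel \cite{Hap}, and for \S\ref{s22} are Ringel \cite{Rin2} and Weist \cite{Wei1}. Quivers are finite, apart from universal covers, and may have loops and multiple arrows. Representations are finite-dimensional, and $k$ is an arbitrary field.

\subsection{Representations of quivers}
\label{s21}

For representations $X,Y$ of $Q$, the spaces $\Hom(X,Y)$ and $\Ext(X,Y)=\Ext^1(X,Y)$ are the kernel and cokernel of the map
\[
\bigoplus_{i}\Hom_k(X_i,Y_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_k(X_i,Y_j),
\qquad (f_i)\longmapsto(Y_af_i-f_jX_a).
\]
Hence $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext(X,Y)$ depends only on the dimension vectors. When $X,Y$ have bases, an element of the target with one matrix entry $1$ and all others $0$ is called an {\it elementary cocycle}. The classes of elementary cocycles span $\Ext(X,Y)$.

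We call $X$ a {\it brick\/} if $\End(X)=k$, and {\it exceptional\/} if also $\Ext(X,X)=0$. Thus a brick is exceptional if and only if $\chi(X,X)=1$. Two bricks are {\it orthogonal\/} if there is no nonzero morphism between them in either direction. A nonsplit extension of two orthogonal bricks is a brick: an endomorphism preserves the subobject, acts by the same scalar on both factors, and is determined by that scalar.

The following facts hold over any field, \cite{BGP}, \cite[Ch.~VIII]{ARS}.

\begin{thm} Let\/ $Q$ be a Dynkin quiver. Then every indecomposable representation is exceptional, and its dimension vector is a positive root. If\/ $X,Y$ are indecomposable with\/ $\Hom(X,Y)\ne0$ and\/ $\Hom(Y,X)\ne0$, then~$X\cong Y$.
\label{dynkin}
\end{thm}

The largest coefficient of a positive root is $1$, $2$, $3$, $4$, $6$ in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ respectively.

We also use {\it reflection functors\/} \cite{BGP,Hap}. Let $v$ be a sink of an acyclic quiver $Q$, let $Q'$ be obtained by reversing the arrows at $v$, and write $S_v,S'_v$ for the simple representations at $v$. There is an equivalence $\Sigma$ of bounded derived categories with $\Sigma(S_v[1])=S'_v$, which takes each indecomposable $X\not\cong S_v$ to an indecomposable representation of $Q'$ with the same dimensions as $X$ away from $v$. The dual statement holds at a source.

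\subsection{Tree representations and coverings}
\label{s22}

\begin{dfn} Let $T$ be a representation of $Q$ by free $\Z$-modules with given bases. Its {\it coefficient quiver\/} has the basis vectors as vertices, and one arrow $b\to b'$ over $a$ whenever $b'$ has nonzero coefficient in $T_a(b)$. We call $T$ a {\it tree representation\/} if all matrix entries are $0$ or $\pm1$ and the underlying graph of the coefficient quiver is a tree. Write $T_k=T\otimes_\Z k$. We call $T$ {\it field independent\/} if $T_k$ is indecomposable for all fields $k$ or for none.
\end{dfn}

Allowing signs is only a convenience. As the coefficient quiver has no cycles, we can make every nonzero entry $+1$ by changing the signs of basis vectors.

Let $Q$ be connected, with universal cover $\pi:\wt Q\to Q$ and fundamental group $G$. The underlying graph of $\wt Q$ is a tree, and $G$ is a free group acting freely on it. A finite-dimensional representation $X$ of $\wt Q$ has a {\it push-down\/} $\pi_*X$, with $(\pi_*X)_i=\bigoplus_{\pi(j)=i}X_j$. Push-down does not change the coefficient quiver. Since trees are simply connected, the tree representations of $Q$ are exactly the push-downs of those of $\wt Q$.

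The next lemma is due to Gabriel \cite[Lem.~3.5]{Gab}. We include a proof, as we need it over all fields.

\begin{lem} $\pi_*X$ is indecomposable if and only if\/ $X$ is.
\label{cover}
\end{lem}

\begin{proof} As $\pi_*$ is additive and preserves dimension, the `only if' part is clear. Let $X$ be indecomposable. For $g\ne1$ we have $gX\not\cong X$, since $g$ has infinite order and $X$ has finite support. So in $\End(\pi_*X)=\bigoplus_{g\in G}\Hom(X,gX)$, the subspace $\rad\End(X)\oplus\bigoplus_{g\ne1}\Hom(X,gX)$ is an ideal. It is spanned by non-isomorphisms between indecomposables of equal length, and is nilpotent by the Harada--Sai lemma \cite[\S VI.1]{ARS}. The quotient is a division ring, so $\End(\pi_*X)$ is local.
\end{proof}

\subsection{Stars and filtered vector spaces}
\label{s23}

A {\it star\/} is a quiver whose underlying graph is a union of paths, the {\it arms}, with one common end vertex, the {\it centre}. The orientation is arbitrary.

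Consider an arm of length $\ell$, with vertices $0,1,\ldots,\ell$, where $0$ is the centre. For $0\le r\le\ell$ let $I_r$ be the representation of the arm with $k$ at $0,\ldots,r$, identity maps between these, and zero elsewhere. For $r<s$ exactly one of $\Hom(I_r,I_s)$ and $\Hom(I_s,I_r)$ is nonzero. It is the first if the arrow joining $r$ and $r+1$ points towards the centre, and the second otherwise. In both cases a morphism is determined by its value at the centre. So we can renumber the $I_r$ as $J_0,\ldots,J_\ell$, with
\[
\Hom(J_h,J_{h'})=k\quad\text{if $h\le h'$,}\qquad \Hom(J_h,J_{h'})=0\quad\text{if $h>h'$.}
\]
Note that $I_0=J_0$ if the first arrow points inwards, and $I_0=J_\ell$ if it points outwards.

Let $X$ be a representation of a star with no nonzero direct summand vanishing at the centre, and let $V$ be its space at the centre. By the classification in type $A$, the restriction of $X$ to an arm is a direct sum of copies of the $J_h$. Let $F_h\subseteq V$ be spanned by the summands $J_{h'}$ with $h'\ge h$. This gives a filtration $V=F_0\supseteq F_1\supseteq\cdots\supseteq F_\ell$. A linear map between the central spaces of two such representations extends over the arm if and only if it preserves the filtrations, and the extension is unique. We obtain the following well known fact.

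\begin{lem} For any orientation of a star, the category of representations with no nonzero summand vanishing at the centre is equivalent to the category of vector spaces with one filtration for each arm, of the same length as the arm.
\label{filt}
\end{lem}

When all arrows point inwards, the $F_h$ are simply the spaces along the arm. This is the {\it subspace orientation}.

\section{Constructing tree representations}
\label{s3}

Our first construction gives filtered spaces which are tree representations in all orientations at once.

\begin{dfn} Fix a star. A {\it tree pattern\/} consists of a finite set $B$ and, for each arm of length $\ell$, a {\it level function\/} $h:B\to\{0,\ldots,\ell\}$ and an endomorphism $N$ of $\Z B$ with entries $0,\pm1$. Call $(b,b')$ a {\it link\/} of the arm if $b'$ occurs in $Nb$. We require that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] for each arm, $N^2=0$, and $h(b)>h(b')$ for all its links $(b,b')$; and
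\item[(ii)] the links of all the arms, taken together, are the edges of a tree on~$B$.
\end{itemize}
Over a field $k$ the pattern defines filtrations of $kB$, one for each arm, by $F_j=\sp{b+Nb:h(b)\ge j}$.
\label{pattern}
\end{dfn}

\begin{prop} For each tree pattern and each orientation of the star, there is a tree representation $T$ such that, for all\/ $k$, Lemma \ref{filt} identifies $T_k$ with the filtered space $kB$.
\label{patprop}
\end{prop}

\begin{proof} On each arm take the integral form of $\bigoplus_{b\in B}J_{h(b)}$, and identify the generator of the summand $b$ at the centre with $b+Nb\in\Z B$. Use the basis $B$ at the centre, and the bases given by the summands at all other vertices.

If the first arrow of the arm points inwards, its matrix consists of the columns of $1+N$ of level $>0$. If it points outwards, its matrix consists of the rows of $(1+N)^{-1}=1-N$ of level $<\ell$. By (i), in either case every nonzero entry of $N$ appears exactly once. Without these entries the coefficient quiver is a disjoint union of trees, one for each $b\in B$. A link $(b,b')$ adds one edge between the trees of $b$ and $b'$. So the result is a tree, by~(ii).
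\end{proof}

The second construction substitutes trees into the vertices of another tree. It is a case of Ringel's simplification process \cite{Rin1}. Its use with elementary cocycles is due to Ringel \cite{Rin2} and Weist \cite{Wei1,Wei2}.

\begin{prop} Let\/ $\Delta$ be a quiver whose underlying graph is a tree. Suppose we are given a tree representation $X^i$ of\/ $Q$ for each vertex $i$ of\/ $\Delta$, and an elementary cocycle $\epsilon^a$ from $X^i$ to $X^j$ for each arrow $a:i\to j$ of\/ $\Delta$. Assume that over every field the $X^i_k$ are pairwise orthogonal bricks, and the classes $[\epsilon^a]$ are nonzero.

Then for each tree representation $W$ of\/ $\Delta$ there is a tree representation $T$ of\/ $Q$, with underlying module $\bigoplus_iX^i\otimes W_i$, such that\/ $\End(T_k)\cong\End(W_k)$ for all\/~$k$.
\label{subst}
\end{prop}

\begin{proof} Let an arrow $c$ of $Q$ act on $T$ by $\sum_iX^i_c\otimes1+\sum_a\epsilon^a_c\otimes W_a$. The coefficient quiver of $T$ comes from that of $W$ by replacing each vertex over $i$ by the tree of $X^i$, and each edge by a single edge. So it is a tree.

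Now work over $k$. The map $(f_i)\mapsto\bigoplus_i1\otimes f_i$ is an injective homomorphism $\End(W)\to\End(T)$, and we must show it is onto. Let $\theta\in\End(T)$. If $J$ is a set of vertices of $\Delta$ closed under successors, then $T^J=\bigoplus_{j\in J}X^j\otimes W_j$ is a subrepresentation. By orthogonality $\Hom(T^J,T/T^J)=0$, so $\theta$ preserves $T^J$. Each $X^i\otimes W_i$ is a quotient $T^{J'}/T^J$. Therefore the diagonal block of $\theta$ at $i$ is a morphism, and equals $1\otimes f_i$ for some $f_i\in\End_k(W_i)$.

Let $a:i\to j$ be an arrow, $J'$ the set of vertices reachable from $i$, and $J=J'\setminus\{i,j\}$. As $\Delta$ is a tree, $J$ is closed under successors. Thus $\theta$ acts on $T^{J'}/T^J$, which is an extension with class $[\epsilon^a]\otimes W_a$. This gives $[\epsilon^a]\otimes(f_jW_a-W_af_i)=0$, so that $(f_i)\in\End(W)$.

Subtracting, we may suppose all $f_i=0$. We show $\theta=0$ by induction on the number of vertices, allowing $\Delta$ to be a forest. Let $j$ be a sink. Then $\theta$ vanishes on $T^{\{j\}}$, and by induction it induces zero on $T/T^{\{j\}}$. So it comes from $\Hom(T/T^{\{j\}},T^{\{j\}})$, which is zero by orthogonality.
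\end{proof}

\section{Small representations and field independence}
\label{s4}

In this section $Q$ is a star with at most three arms, until Corollary~\ref{pos}.

\begin{dfn} An indecomposable representation of $Q$ is {\it small\/} if it has dimension at most $2$ at the centre.
\end{dfn}

These are easy to list. If the central dimension is $0$ or $1$, then by type $A$ theory and Lemma \ref{filt} the representation has $k$ at each vertex of a connected subquiver, with identity maps. If it is $2$, then each filtration contains at most one line. Indecomposability means that there are three arms, giving three distinct lines $L_1,L_2,L_3$, and the representation is determined by the two levels at which each filtration drops. We may take the lines to be $\sp{b},\sp{b'},\sp{b+b'}$, which is a tree pattern with one link.

So there is a list of tree representations $X$ such that, for every field $k$, the $X_k$ are precisely the small representations over $k$. We call these $X$ small too. Each $X_k$ is a brick with $\chi(X_k,X_k)=1$.

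\begin{prop} Let\/ $X$ be small and\/ $T$ any tree representation of\/ $Q$. Then $\dim\Hom(T_k,X_k)$ and\/ $\dim\Hom(X_k,T_k)$ are independent of\/~$k$.
\label{smallprop}
\end{prop}

\begin{proof} Duality reverses the arrows and preserves both classes of representations, so it is enough to treat $\Hom(T_k,X_k)$.

We first single out some subspaces of the spaces $(X_k)_i$. If $(X_k)_i$ has dimension $2$, the maps along its arm identify it with the central space, and the {\it standard\/} subspaces are $0$, $L_1$, $L_2$, $L_3$ and the whole space. Otherwise the standard subspaces are $0$ and the whole space. Each map in $X_k$ is zero, an identification, the inclusion of some $L_r$, or a projection with kernel $L_r$. Hence standard subspaces are closed under sums, intersections, images and preimages, and the tables of these operations are the same for all~$k$.

A morphism $T_k\to X_k$ assigns a vector $x_b\in(X_k)_i$ to each basis vector $b$ of $T_i$, subject to one equation
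\begin{equation}
X_a(x_b)=\textstyle\sum_{b\to b'\text{ over }a}\pm x_{b'}
\label{homeq}
\end{equation}
for each $b$ and each arrow $a$ starting at $i$. Form the bipartite graph joining each equation to the unknowns it involves. It is a tree. Indeed, it is obtained from the coefficient quiver by attaching a new vertex $(b,a)$ to $b$, and moving the edges $b\to b'$ over $a$ so that they start there. Write an equation $c$ as $\sum_b\phi_{cb}(x_b)=0$, where each $\phi_{cb}$ is $\pm1$ or some~$X_a$.

Choose an unknown as root, and solve the system from the leaves upwards. For an unknown $b$, let $H_b$ be the solution space of the subsystem consisting of $b$ and its descendants, and let $P_b$ be the set of values of $x_b$ on $H_b$. For an equation $c$, put $R_c=\sum_{b'}\phi_{cb'}(P_{b'})$, summed over the children $b'$ of $c$. Then
\[
P_b=\bigcap_c\phi_{cb}^{-1}(R_c),\qquad
\dim H_b=\dim P_b+\sum_c\Bigl(\sum_{b'}\dim H_{b'}-\dim R_c\Bigr),
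\]
where $c$ runs over the children of $b$, and $b'$ over those of $c$. The second formula holds because, for fixed $x_b\in P_b$, the solutions below $c$ form a coset of the kernel of the surjection $\bigoplus_{b'}H_{b'}\to R_c$.

By induction all $P_b$ and $R_c$ are standard, and both they and $\dim H_b$ are independent of $k$. At the root, $H_b=\Hom(T_k,X_k)$.
\end{proof}

\begin{thm} Let\/ $Q$ be a Dynkin quiver, regarded as a star, and\/ $T$ a tree representation of rank at most\/ $5$ at the centre. Then $T$ is field independent.
\label{five}
\end{thm}

\begin{proof} Suppose $T_k$ is indecomposable and $T_{k'}$ is decomposable. One of the indecomposable summands of $T_{k'}$ has central dimension at most $2$, so it is $X_{k'}$ for some small $X$ of smaller total rank than $T$. There are nonzero morphisms in both directions between $X_{k'}$ and $T_{k'}$. By Proposition \ref{smallprop} the same is true of $X_k$ and $T_k$. These are indecomposable and not isomorphic, contradicting Theorem~\ref{dynkin}.
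\end{proof}

\begin{cor} If\/ $Q$ has type $A_n$, $D_n$, $E_6$, $E_7$ or $\wt A_n$, then every tree representation of\/ $Q$ is field independent.
\label{pos}
\end{cor}

\begin{proof} In the Dynkin cases, if some $T_k$ is indecomposable then its dimension vector is a root, with coefficients at most $4$, and Theorem \ref{five} applies. In type $\wt A_n$, $n\ge0$, the universal cover is an infinite path. So $T$ is the push-down of a tree representation of a quiver of type $A$, and we use Lemma~\ref{cover}.
\end{proof}

\section{Quivers of type $E_8$}
\label{s5}

The bound in Theorem \ref{five} is sharp. The example behind this encodes the classical fact that the diagonals of a complete quadrilateral are concurrent only in characteristic~$2$.

\begin{ex} Let $V$ have basis $r,s,t,u,v,w$. Define three chains of subspaces by
\begin{gather*}
A_1=\sp{r+s+v},\quad A_2=A_1+\sp{w},\quad A_3=A_2+\sp{t+v},\quad A_4=A_3+\sp{s,u},\\
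B_1=\sp{r+w,\,v+u},\qquad B_2=B_1+\sp{s,t},\qquad C=\sp{r,t,u}.
\end{gather*}
These come from a tree pattern on the star with arms of lengths $4,2,1$, which is $E_8$. The levels and links are:
\[
\begin{array}{c|cccccc|l}
&r&s&t&u&v&w&\text{links}\\ \hline
A&4&1&2&1&0&3&(r,s),\ (r,v),\ (t,v)\\
B&2&1&1&0&2&0&(r,w),\ (v,u)\\
C&1&0&1&1&0&0&\text{none}
\end{array}
\]
On each arm no vector is both the first and the second member of a link, so $N^2=0$. The five links form a tree on the six basis vectors.
\label{e8ex}
\end{ex}

\begin{thm} Every quiver of type $E_8$ has a tree representation $T$ such that\/ $T_k$ is exceptional if\/ $\chr k\ne2$, and decomposable if\/~$\chr k=2$.
\label{e8}
\end{thm}

\begin{proof} Take $T$ from Example \ref{e8ex} and Proposition \ref{patprop}. Then $\End(T_k)$ is the algebra of linear maps $f:V\to V$ preserving the seven subspaces. Put $x=r+s+v$, $y=t+v$ and $c=r-t$. Over any field $x,w,y,t,c,u$ is a basis, with $s=x-c-y$, and
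\begin{gather*}
A_1=\sp{x},\quad A_2=\sp{x,w},\quad A_3=\sp{x,w,y},\quad A_4=\sp{x,w,y,c,u},\\
B_1=\sp{w+c+t,\ y+u-t},\quad B_2=B_1\oplus\sp{t,\ x+w-y},\quad C=\sp{t,c,u}.
\end{gather*}
So $f$ also preserves
\begin{gather*}
A_2\cap(B_1+C)=\sp{w},\qquad A_3\cap(B_1+C)=\sp{w,y},\qquad B_2\cap C=\sp{t},\\
A_4\cap C=\sp{c,u},\qquad A_3\cap B_2=\sp{x+w-y}.
\end{gather*}
Write $f(x)=\lambda x$, $f(t)=\mu t$, $f(w)=\alpha w$ and $f(y)=\beta y+\gamma w$. Since $f(c),f(u)$ lie in $\sp{c,u}$, the condition $f(B_1)\subseteq B_1$ is equivalent to
\begin{equation}
f(c)=\alpha c,\qquad f(u)=\beta u+\gamma c,\qquad\mu=\alpha,\qquad\beta=\alpha+\gamma.
\label{e8a}
\end{equation}
Also $f(x+w-y)=\lambda x+(\alpha-\gamma)w-\beta y$, so $f$ preserves $\sp{x+w-y}$ if and only if
\begin{equation}
\lambda=\beta=\alpha-\gamma.
\label{e8b}
\end{equation}
Conversely, a map of this form satisfying \eqref{e8a} and \eqref{e8b} preserves all seven subspaces. Thus endomorphisms correspond to pairs $(\alpha,\gamma)\in k^2$ with $2\gamma=0$.

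If $\chr k\ne2$ then $T_k$ is a brick, and is exceptional by Theorem \ref{dynkin}. If $\chr k=2$, the endomorphism with $\alpha=0$ and $\gamma=1$ has $f(w)=0$ and $f(x)=x$. It is neither invertible nor nilpotent, so $T_k$ decomposes.
\end{proof}

\section{Quivers of type $\wt D_4$}
\label{s6}

By Lemma \ref{filt}, we are now dealing with vector spaces with four subspaces $U_1,\ldots,U_4$. Fix $m\ge1$, and write $P_n\subset k[z]$ for the polynomials of degree at most $n$. We shall use several times the following observation:
\begin{equation}
\begin{gathered}
\text{if $A:P_{m+1}\to P_n$ is linear and $A(zf)=zA(f)$ for all $f\in P_m$,}\\
\text{then $A$ is scalar when $n=m+1$, and $A=0$ when $n\le m$.}
\end{gathered}
\label{shift}
\end{equation}
This holds as $A(z^j)=z^jA(1)$ for $0\le j\le m+1$.

\begin{dfn} Define spaces $X,Y$ with four subspaces by the table below, in which $f$ runs over $P_m$ and $p$ over $P_{m+1}$.
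\[
\begin{array}{c|c|cccc}
&\text{space}&U_1&U_2&U_3&U_4\\ \hline
X&P_{m+1}\oplus P_{m+1}&(f,zf)&(p,p)&(p,0)&(0,p)\\
Y&P_{m+1}\oplus P_m&(p,0)&(0,f)&(f,f)&(zf,f)
\end{array}
\]
Both occur in the classification of Gelfand and Ponomarev \cite{GP}. For a linear map $\xi:P_m\to P_m$, let $E_\xi$ be the space $X\oplus Y$ with subspaces $U_i(X)\oplus U_i(Y)$ for $i=2,3,4$, and
\[
U_1(E_\xi)=U_1(Y)\oplus\bigl\{\bigl((f,zf),(\xi f,\xi f)\bigr):f\in P_m\bigr\}.
\]
In the subspace orientation we have an exact sequence $0\to Y\to E_\xi\to X\to0$.
\end{dfn}

\begin{prop} Over any field, $X$ and\/ $Y$ are orthogonal bricks. The sequence splits if and only if\/ $\xi$ has trace zero.
\label{trace}
\end{prop}

\begin{proof} An endomorphism of $X$ preserves $U_2,U_3,U_4$, so it is $A\oplus A$. Preserving $U_1$ gives $A(zf)=zA(f)$, and $A$ is scalar by \eqref{shift}. An endomorphism of $Y$ preserves $U_1,U_2$, so it is $A\oplus A'$. Preserving $U_3,U_4$ gives $A'f=Af$ and $A(zf)=zA(f)$, and again it is scalar.

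A morphism $Y\to X$ has the form $(p,f)\mapsto(Ap+A'f,\ zAp+A'f)$ with $A:P_{m+1}\to P_m$, by the conditions on $U_1,U_2$. Those on $U_3,U_4$ say that $zAf+A'f=0=A(zf)+A'f$. So $A=0$ by \eqref{shift}, and $A'=0$.

Next, the linear maps $\sigma:X\to Y$ respecting $U_2,U_3,U_4$ are exactly those given by
\[
\sigma(p,0)=\bigl(-zG(p),-zG(p)\bigr),\qquad\sigma(0,p)=\bigl(zG(p),G(p)\bigr),
\]
for a linear map $G:P_{m+1}\to P_{m-1}$. The second component of $\sigma(f,zf)$ is
\[
(\partial G)(f)=G(zf)-zG(f).
\]
So $\sigma$ is a morphism if and only if $\partial G=0$, and its graph splits the sequence if and only if $\partial G=\xi$. By \eqref{shift} the map $\partial$ is injective. Hence $\Hom(X,Y)=0$, and the image of $\partial$ has dimension $m(m+2)=(m+1)^2-1$.

Writing $[z^i]$ for the coefficient of $z^i$, the trace of $\partial G$ is
\[
\textstyle\sum_{i=0}^m\bigl([z^i]G(z^{i+1})-[z^{i-1}]G(z^i)\bigr)=[z^m]G(z^{m+1})=0.
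\]
Comparing dimensions, the image of $\partial$ is the space of maps of trace zero.
\end{proof}

We now choose a tree basis of $X$ built from powers of $z$, and one of $Y$ built from powers of $1-z$. A single edge between them can then have a binomial coefficient as its trace.

\begin{thm} For every quiver of type $\wt D_4$ and every $m\ge1$ there is a tree representation $T$ such that\/ $T_k$ is exceptional if\/ $m\ne0$ in $k$, and decomposable if\/ $m=0$ in~$k$.
\label{d4}
\end{thm}

\begin{proof} Define $\xi(z)=(1-z)^m$, and $\xi(z^i)=0$ for $i\ne1$. Its trace is $-m$. By Proposition \ref{trace}, $E_\xi$ is a brick if $m\ne0$ in $k$, and is isomorphic to $X\oplus Y$ otherwise.

Over any field, $X$ and $Y$ have the bases
\begin{align*}
X:\quad&e_i=(z^i,z^i),\ 0\le i\le m+1,\qquad g_0=(0,1),\\
&g_i=(z^{i-1},z^i),\ 1\le i\le m+1,\\
Y:\quad&a_j=\bigl((1-z)^j,(1-z)^j\bigr),\ 0\le j\le m,\\
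&b_j=\bigl((1-z)^j,0\bigr),\ 0\le j\le m+1.
\end{align*}
In terms of these, the subspaces of $E_\xi$ have bases
\begin{align*}
U_1:&\quad b_j,\qquad g_2+a_m,\qquad g_i\ \ (i\ne0,2),\\
U_2:&\quad a_j-b_j,\qquad e_i,\\
U_3:&\quad a_j,\qquad g_i-e_i,\\
U_4:&\quad a_j-b_{j+1},\qquad g_0,\qquad g_i-e_{i-1}\ \ (i\ge1).
\end{align*}
This is a tree pattern, in which the vectors of level $1$ on each arm are the first terms of the listed expressions. Its links form the two paths
\[
b_0,a_0,b_1,\ldots,a_m,b_{m+1}\qquad\text{and}\qquad g_0,e_0,g_1,\ldots,g_{m+1},e_{m+1},
\]
together with the edge from $g_2$ to $a_m$. So Proposition \ref{patprop} gives, in each orientation, a tree representation $T$ with $\End(T_k)\cong\End(E_\xi)$.

The central dimension is $4m+7$, and each $U_i$ has dimension $2m+3$ and codimension $2m+4$. In any orientation, therefore,
\[
\chi(T_k,T_k)=(4m+7)^2-4(2m+3)(2m+4)=1,
\]
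and $T_k$ is exceptional whenever it is a brick.
\end{proof}

\section{The classification}
\label{s7}

We move Theorem \ref{d4} to the other Euclidean trees by Proposition \ref{subst}, and from there to all quivers by coverings.

\subsection{Quivers of type $\wt D_n$ and $\wt E_n$}

\begin{dfn} Let $Q$ be a star with three arms. A {\it frame\/} is a collection of five pairwise orthogonal small representations $X^0,\ldots,X^4$ over $\Q$, with $X^0$ nonzero at the centre, such that for $i<j$
\[
\dim\Ext(X^i,X^j)+\dim\Ext(X^j,X^i)=\begin{cases}1,&i=0,\\0,&i>0.\end{cases}
\]
\end{dfn}

\begin{lem} Every quiver of type $\wt E_6$, $\wt E_7$ or $\wt E_8$ has a frame.
\label{frame}
\end{lem}

\begin{proof} We first treat the subspace orientation, and then change the orientation.
\medskip

\noindent{\bf Step 1.} In the subspace orientation, a space $V$ with three filtrations has $\dim V$ {\it levels\/} on each arm, where $h$ occurs $\dim F_h/F_{h+1}$ times. For two such representations $X,Y$ with central spaces $V,V'$ we have
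\begin{equation}
\chi(X,Y)=\dim V\cdot\dim V'-\textstyle\sum_{\text{arms}}\#\{(h,h'):h>h'\},
\label{euler}
\end{equation}
where $h,h'$ run over the levels of $X,Y$ on the arm. Write $S_{i,j}$ for the simple representation at vertex $j\ge1$ of arm $i$. Then $\Hom(S_{i,j},X)=\Ext(X,S_{i,j})=0$, while $\dim\Ext(S_{i,j},X)$ and $\dim\Hom(X,S_{i,j})$ are the multiplicities of the levels $j-1$ and $j$ of $X$ on arm~$i$.

Let $[a,b,c]$ be the representation with $\dim V=1$ and levels $a,b,c$. There is a nonzero morphism $[a,b,c]\to[a',b',c']$ only if $a\le a'$, $b\le b'$ and $c\le c'$. For $\wt E_8$, let $Z$ be the small representation with $\dim V=2$ and levels $\{0,4\}$, $\{0,2\}$, $\{0,1\}$. We claim that each row of the following table is a frame.
\[
\begin{array}{c|c|ccccc}
&\text{arm lengths}&X^0&X^1&X^2&X^3&X^4\\ \hline
\wt E_6&2,2,2&[1,1,0]&[0,0,2]&S_{3,1}&S_{1,2}&S_{2,2}\\
\wt E_7&3,3,1&[1,1,0]&[0,3,1]&[3,0,1]&S_{1,2}&S_{2,2}\\
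\wt E_8&5,2,1&Z&[3,1,0]&[2,1,1]&S_{1,1}&S_{1,5}
\end{array}
\]
The simples in a row lie at nonadjacent vertices. For each listed $S_{i,j}$, the level $j-1$ occurs on arm $i$ once in $X^0$ and in no other non-simple member, and the level $j$ occurs in none. This settles all pairs involving a simple.

The triples in a row are pairwise incomparable, so those members are orthogonal. Also $Z$ is orthogonal to $X^1,X^2$, since a morphism into $Z$ lands in $L_1\cap L_2=0$, and a morphism out of $Z$ kills $L_1+L_2=V$. Finally, for non-simple members with $i<j$, equation \eqref{euler} shows that $\chi(X^i,X^j)$ and $\chi(X^j,X^i)$ are $0$ and $-1$ in some order if $i=0$, and are both $0$ otherwise. This proves the claim.
\medskip

\noindent{\bf Step 2.} Any two orientations of a star are related by reflections at sinks and sources other than the centre. Indeed, the last arrow of an arm can always be reversed. To reverse an earlier arrow, arrange by induction that its outer end is a sink or source, reflect there, and then restore the arrows further out.

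So by duality it is enough to show that if $Q$ has a frame, then so does the quiver $Q'$ obtained by reflecting at a noncentral sink $v$. If no $X^i$ is $S_v$, then the $\Sigma X^i$ form a frame. Otherwise say $X^4=S_v$, noting that $X^0\ne S_v$. As $S_v$ is projective, $\Ext(X^0,S_v)$ has dimension one. Let
\[
0\longrightarrow S_v\longrightarrow\hat X\longrightarrow X^0\longrightarrow0
\]
be the nonsplit extension. Then $\hat X$ is a brick with the same central dimension as $X^0$. The long exact sequences show that $\Hom(S_v,\hat X)$ has dimension one, and
\[
\Ext(S_v,\hat X)=\Hom(\hat X,S_v)=\Ext(\hat X,S_v)=0.
\]
They also show that $\hat X$ has the same $\Hom$ and $\Ext$ groups with $X^1,X^2,X^3$ as $X^0$ has, in both directions. Therefore $\Sigma\hat X$, $\Sigma X^1$, $\Sigma X^2$, $\Sigma X^3$ and $\Sigma(S_v[1])=S'_v$ form a frame for~$Q'$.
\end{proof}

\begin{prop} Theorem \ref{d4} holds for every quiver of type $\wt D_n$, $\wt E_6$, $\wt E_7$ or~$\wt E_8$.
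\label{euclid}
\end{prop}

\begin{proof} We give data for Proposition \ref{subst} with $\Delta$ of type $\wt D_4$. For $\wt D_n$, let $X^1,\ldots,X^4$ be the simples at the four end vertices, and let $X^0$ have $\Z$ at all other vertices, with identity maps. The four end arrows provide the cocycles.

For $\wt E_n$, take a frame, and replace its members by the corresponding small tree representations $X^i$. By Proposition \ref{smallprop} the dimensions of $\Hom(X^i_k,X^j_k)$, and hence of $\Ext(X^i_k,X^j_k)$, do not depend on $k$. Give $\Delta$ an arrow $a:i\to j$ when this $\Ext$ group is nonzero, and choose an elementary cocycle $\epsilon^a$ whose class is nonzero over $\Q$. The extension $0\to X^j\to E\to X^i\to0$ it defines is a tree representation. As $X^i_k,X^j_k$ are orthogonal bricks, it splits over $k$ if and only if $\Hom(X^i_k,E_k)\ne0$. By Proposition \ref{smallprop} this condition is independent of $k$, so $[\epsilon^a]\ne0$ over every field.

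Now apply Proposition \ref{subst} to the tree representation $W$ of $\Delta$ given by Theorem \ref{d4}. We obtain $T$ with $\End(T_k)\cong\End(W_k)$. In all cases the numbers $\chi(X^i_k,X^j_k)$ agree with those for the simple representations of $\Delta$. So $\chi(T_k,T_k)=\chi(W_k,W_k)=1$, and the result follows.
\end{proof}

\subsection{Arbitrary quivers}

\begin{thm} Let\/ $Q$ be a connected quiver which is neither Dynkin nor of type $\wt A_n$, and let\/ $m\ge1$. Then $Q$ has a tree representation $T$ such that\/ $T_k$ is indecomposable if and only if\/ $m\ne0$ in $k$. If the underlying graph of\/ $Q$ is a tree, we may take $T_k$ exceptional for all such\/~$k$.
\label{allm}
\end{thm}

\begin{proof} If $Q$ is a tree then, not being Dynkin, it has a full subquiver of type $\wt D_n$ or $\wt E_n$. We extend the representation of Proposition \ref{euclid} by zero.

Otherwise the graph of $Q$ contains a cycle but is not a cycle, so it has a vertex of degree at least three, counting loops twice. This vertex has infinitely many lifts to the tree $\wt Q$. A tree with two vertices of degree at least three contains some $\wt D_n$. Apply Proposition \ref{euclid} to this subquiver, push down, and use Lemma~\ref{cover}.
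\end{proof}

Corollary \ref{pos} and Theorems \ref{e8} and \ref{allm} together give our main result.

\begin{thm} For a connected quiver $Q$, the following are equivalent:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(a)}] every tree representation of\/ $Q$ which is indecomposable over one field is indecomposable over all fields;
\item[{\rm(b)}] the underlying graph of\/ $Q$ is $A_n$, $D_n$, $E_6$, $E_7$ or~$\wt A_n$.
\end{itemize}
\label{main}
\end{thm}

\section{The possible sets of characteristics}
\label{s8}

All our examples so far are indecomposable in characteristic zero. The opposite behaviour also occurs.

\begin{prop} For each\/ $m\ge1$ there is a tree representation $T$ of the $(m+6)$-subspace quiver such that\/ $T_k$ is indecomposable if and only if\/ $m=0$ in~$k$.
\label{opp}
\end{prop}

\begin{proof} Take the brick $Y$ of \S\ref{s6}. It is a tree representation in the basis $a_j,b_j$, and also in the monomial basis $(z^j,0),(0,z^j)$. Put
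\[
y_0=(z,0),\qquad y_1=(1,0),\qquad y_i=(z^i,0)\ \ (2\le i\le m),\qquad y_{m+1}=b_m.
\]
Then $y_0$ lies in the span of $y_1,\ldots,y_{m+1}$ if and only if $m\ne0$ in $k$.

Let $V=Y_0\oplus\cdots\oplus Y_{m+1}$ be a direct sum of copies of $Y$, with its four subspaces. Add the $m+1$ subspaces $Y_0\oplus Y_i$ for $1\le i\le m+1$, and the line spanned by $(y_0,\ldots,y_{m+1})$. On $Y_i$ use a tree basis containing $y_i$. The subspaces $Y_0\oplus Y_i$ only add leaves to the coefficient quiver, and the line adds one vertex joining its $m+2$ components. So this defines a tree representation~$T$.

As $Y$ is a brick, a map preserving the first $m+5$ subspaces acts on each $Y_i$ by a scalar $c_i$, together with scalar maps $t_i:Y_i\to Y_0$ for $i\ge1$. It preserves the line if and only if $c_1=\cdots=c_{m+1}$ and
\[
(c_0-c_1)y_0+\textstyle\sum_{i\ge1}t_iy_i=0.
\]
If $m=0$ in $k$ this forces $c_0=c_1$, so every endomorphism is a scalar plus a nilpotent map, and $T_k$ is indecomposable. Otherwise there is a solution with $c_0=1$ and $c_1=0$, and $T_k$ decomposes.
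\end{proof}

For a tree representation $T$, let $C(T)$ be the set of characteristics of algebraically closed fields $k$ with $T_k$ indecomposable. This condition on $k$ is first order, as it says that $T_k$ has no idempotent endomorphism other than $0$ and $1$. So by the Lefschetz principle, $C(T)$ is either a finite set of primes, or consists of $0$ and all but finitely many primes. Theorem \ref{d4} and Proposition \ref{opp} show that there is no other restriction.

\begin{cor} As $T$ runs over the tree representations of subspace quivers, the sets $C(T)$ are exactly the finite sets of primes and their complements in $\{0\}\cup\{\text{primes}\}$.
\end{cor}

\end{document}
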